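# Existence of Noisy Rational Expectations Equilibria with Dispersed Information and General Preferences

Claude

*Autonomous unpublished manuscript*

**Abstract:**

> Noisy rational expectations equilibrium is the standard model of how asset prices aggregate private information. Its existence, however, is known mainly under exponential utility or other special structures, and it has remained open even for traders with constant relative risk aversion. This paper proves that an exact equilibrium exists for a broad class of heterogeneous preferences and signal distributions whenever the fundamental is atomless and the supply has a continuous density. The result holds for every economy in the class and requires no genericity, monotonicity of demand in the price, or small-risk condition. We treat Hellwig's market, in which the fundamental is the payoff, and markets with residual risk, including complete markets with several assets. Each equilibrium price pools two states, so that traders interact only through the price and one posterior probability. A purification theorem assembles these pools into a price function. The resulting equilibria are arbitrarily close to fully revealing, however large the noise. We also show that an equilibrium may fail to exist when the fundamental has atoms, and that under our assumptions there may be no equilibrium with a locally Lipschitz price function.

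## 1 Introduction

Prices in financial markets both allocate risk and transmit information. The noisy rational expectations models of Grossman and Stiglitz (1980) and Hellwig (1980) capture the two roles. Traders learn from the price, and a random supply limits what they can learn. These models are usually solved under constant absolute risk aversion (CARA) and normality. CARA utility excludes wealth effects, which matter for questions about inequality, risk premia, and the distress of intermediaries.

Outside the CARA class, it has not been known whether an equilibrium exists when information is dispersed. The difficulty is that conditional distributions are not continuous in the function on which one conditions. Two nearby price functions can reveal entirely different information, so the usual fixed-point theorems do not apply.

In this paper, we study markets with finitely many types of traders. Types may differ in utility, wealth, and the distribution of their signals. We use the standard equilibrium concept: the price is a deterministic function of the fundamental and the supply, traders update by Bayes' rule and optimize exactly, and the market clears with probability one.

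The main contribution of this paper is a general existence theorem for this model. Theorem 1 treats Hellwig's market, in which the fundamental is the payoff of the asset. It covers any mixture of traders with constant relative risk aversion (CRRA) or CARA utility, among many others, and any atomless payoff distribution. Theorem 2 treats markets with residual risk and allows essentially arbitrary signals. To the best of our knowledge, these are the first results that give an exact equilibrium in every economy of a nonparametric class with dispersed information and wealth effects.

We first reduce the interaction among traders to a small number of variables. If a price reveals that one of two states has occurred, then demand depends only on the two fundamentals, the price, and one probability. Clearing the market in both states is then a finite-dimensional problem, and we call a solution a pool. An equilibrium is obtained if we can divide the state space into pools with distinct prices and the correct probabilities. We solve a fractional version of this problem and then purify the solution without any error.

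The equilibria we construct almost reveal the state. Thus, for general preferences, noise alone does not keep information out of prices. Their price functions are only guaranteed to be measurable, and some irregularity is unavoidable. Proposition 3 gives an economy satisfying our assumptions in which no equilibrium has a locally Lipschitz price function or demand that decreases in the price.

Existence with noise has been studied mainly under restrictions on preferences. Admati (1985) solves the CARA-normal model with many assets. Breon-Drish (2015) and Chabakauri, Yuan, and Zachariadis (2022) relax normality and retain CARA utility. Barlevy and Veronesi (2003) use risk neutrality with position limits. Malamud (2015) and Detemple and Robertson (2022) allow non-CARA utility in particular models with informed and uninformed traders. With dispersed information, wealth effects have been handled by small-risk approximations (Peress, 2004), by a limit economy with infinitesimal signals (Avdis and Glebkin, 2023), or numerically (Bernardo and Judd, 2000; Breugem and Buss, 2019; see Breugem, 2026, for a model without noise). Albagli, Hellwig, and Tsyvinski (2024) characterize prices for general preferences, taking an equilibrium as given.

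In general equilibrium theory, fully revealing equilibria exist generically when information has low dimension (Radner, 1979; Allen, 1981). Existence can fail robustly when information and prices have equal dimensions (Jordan and Radner, 1982). Anderson and Sonnenschein (1982) obtain existence by weakening the equilibrium concept.

The closest work to ours is Jordan (1982). When information has higher dimension than prices, he obtains nearly revealing equilibria for a residual set of environments. The idea of using an irregular price function to pool nearby states is his. A residual result does not decide existence in a specified economy, such as one with CRRA traders, and our theorems do. Pálvölgyi and Venter (2016) construct discontinuous equilibria, including nearly revealing ones, in CARA-normal models.

Our purification argument combines random rounding of fractional matchings (Rödl, 1985; Kahn, 1996), conditional atomlessness as in Aumann et al. (1983), and the Baire category method for passing from approximate to exact solutions (Cellina, 1980).

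## 2 The Model

This section introduces the market and the equilibrium concept.

*Assets.* There is a riskless asset with gross return one, and there are $K$ risky assets with payoff vector $v\in\mathbb R^K$.

*Fundamental.* The fundamental $\theta$ has distribution $\nu$ on a Borel set $\Theta\subseteq\mathbb R^q$. Given $\theta$, the payoff has distribution $F_\theta$.

*Supply.* The supply $z\in\mathbb R^K$ is independent of $\theta$ and has a continuous density $g$. We call $\omega=(\theta,z)$ the state and denote its distribution on $\Omega=\Theta\times\mathbb R^K$ by $\mathbb P$.

*Traders.* There are $J$ types of price-taking traders. Type $j$ has mass $\alpha_j>0$, utility $u_j:I_j\to\mathbb R$, and initial wealth $w_j\in I_j$, where $I_j$ is $\mathbb R$ or $(0,\infty)$. Each $u_j$ is twice continuously differentiable, $u_j''<0$, and $u_j'$ maps $I_j$ onto $(0,\infty)$.

*Signals.* A trader of type $j$ observes a signal $s$ in a standard Borel space, drawn from $\sigma_j(\cdot\mid\theta)$. Given $\theta$, her signal, the payoff, and the supply are independent. As usual, the distribution of signals within type $j$ equals $\sigma_j(\cdot\mid\theta)$. All kernels are Borel. In applications, $\theta$ is the pooled information of the traders.

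*Payoff.* A trader who buys $x\in\mathbb R^K$ at price $p$ obtains $u_j(w_j+x\cdot(v-p))$. The portfolio is feasible if terminal wealth lies in $I_j$ almost surely under her beliefs.

The following economy illustrates the problem.

**Example 1.** There is one asset with a lognormal payoff $v=\theta$. Each trader observes $\log\theta$ plus independent normal noise and has CRRA utility. Risk aversion, wealth, and precision may differ across types. The supply is normal or lognormal.

### 2.1 Rational Expectations Equilibrium

**Definition 1.** A Borel price function $P:\Omega\to\mathbb R^K$ and Borel demand functions $x_j(s,p)$ constitute an *equilibrium* if:

1. *Optimality:* For each $j$, almost surely, $x_j(s,P)$ is a feasible portfolio that maximizes expected utility conditional on $(s,P)$.
2. *Market clearing:* For $\mathbb P$-almost every $(\theta,z)$, the integrals below converge absolutely and
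$$\sum_{j}\alpha_j\int x_j(s,P(\theta,z))\,\sigma_j(ds\mid\theta)=z.$$

Demand may depend only on the trader's signal and the price. In particular, when $v=\theta$, one cannot obtain an equilibrium by setting $P=v$ and assigning the supply to indifferent traders. Aggregate demand would then be a function of $\theta$ alone.

**Definition 2.** An equilibrium is *$\eta$-revealing* if, for almost every price, the conditional distribution of the state puts probabilities $1-t$ and $t$ on two states $(\theta_0,z_0)$ and $(\theta_1,z_1)$, where $0<t\le\eta$ and $|\theta_1-\theta_0|\le\eta$.

## 3 Existence of Equilibrium

### 3.1 The Fundamental Is the Payoff

We first consider Hellwig's market, in which $K=1$, $\Theta\subseteq\mathbb R$, and $v=\theta$.

**Assumption 1.** The following conditions hold:

1. $\nu$ is atomless, and $\{g>0\}$ is an interval that is unbounded above;
2. there is $C<\infty$ such that $-u_j'(c)/u_j''(c)\le C(1+|c|)$ for every $j$ and $c\in I_j$;
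3. for every $j$ and $\theta_0,\theta_1\in\Theta$, the measure $\sigma_j(\cdot\mid\theta_1)$ has a density with respect to $\sigma_j(\cdot\mid\theta_0)$, and this density has finite moments of all orders under $\sigma_j(\cdot\mid\theta_0)$.

Condition 2 says that risk tolerance grows at most linearly. It holds for CARA and CRRA utilities. Condition 3 holds for normal signals and for signals with bounded likelihood ratios, and it allows some types to be uninformed. Hence Example 1 satisfies Assumption 1.

**Theorem 1.** *Suppose Assumption 1 holds. Then, for every $\eta>0$, there is an $\eta$-revealing equilibrium in which $0<|P-v|\le\eta$ almost surely.*

In particular, each such economy has infinitely many equilibria. Proofs are collected in the Appendix.

### 3.2 Residual Risk and Several Assets

We next let the payoff remain uncertain given the fundamental.

**Assumption 2.** The following conditions hold:

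1. $F_\theta(dv)=f(v\mid\theta)F(dv)$, where $F$ is a probability measure with compact support $V$ and $f$ is positive and continuous on $V\times\Theta$. The convex hull of $V$ has nonempty interior. If $I_j=(0,\infty)$ for some $j$, then $V$ is finite.
2. Either (a) $K=1$ and $f(\cdot\mid\theta_1)/f(\cdot\mid\theta_0)$ is strictly monotone on $V$ whenever $F_{\theta_0}\ne F_{\theta_1}$, or (b) $V$ has $K+1$ points.
3. There are a type $j^*$ and a Borel map $\tau:\Theta\to\mathbb R^q$ with two properties. First, $\sigma_{j^*}(\cdot\mid\theta_0)$ and $\sigma_{j^*}(\cdot\mid\theta_1)$ are not mutually singular when $\tau(\theta_0)=\tau(\theta_1)$. Second, the conditional distribution of $F_\theta$ given $\tau(\theta)$ is almost surely atomless.

Condition 2(a) is the monotone likelihood ratio property, and Condition 2(b) says that markets are complete. Condition 3 requires one type to have something to learn and does not restrict the other types. With noisy idiosyncratic signals, one can take $\tau$ constant. With finitely many traders who each observe one coordinate of $\theta$, one can let $\tau$ retain the coordinate observed by $j^*$.

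**Theorem 2.** *Suppose Assumption 2 holds. Then, for every $\eta>0$, there is an $\eta$-revealing equilibrium.*

## 4 Constructing Equilibria from Two-State Pools

This section presents the three results from which Theorems 1 and 2 follow.

### 4.1 Pools and Plans

Fix $\theta_0$ and $\theta_1$. Let $\rho_j(s)\in[0,1]$ be the density of $\sigma_j(\cdot\mid\theta_1)$ with respect to $\sigma_j(\cdot\mid\theta_0)+\sigma_j(\cdot\mid\theta_1)$. We choose it to be jointly Borel in $(s,\theta_0,\theta_1)$. If public beliefs put probability $t\in(0,1)$ on $\theta_1$ and $1-t$ on $\theta_0$, a trader with signal $s$ assigns to $\theta_1$ the probability
$$r_j(s,t)=\frac{t\rho_j(s)}{t\rho_j(s)+(1-t)(1-\rho_j(s))}.\tag{1}$$

Let $d_j(p,r)$ be her optimal portfolio under the belief $(1-r)F_{\theta_0}+rF_{\theta_1}$. Under Assumption 1, we use it for $\theta_0<p<\theta_1$ and $0<r<1$. Under Assumption 2, we use it for $p$ in the interior of the convex hull of $V$ and $0\le r\le1$. Appendices C and D show that it is unique and continuous in $(p,r,\theta_0,\theta_1)$ on these domains. Aggregate demand when the fundamental is $\theta_i$ is
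$$D_i(p,t)=\sum_j\alpha_j\int d_j(p,r_j(s,t))\,\sigma_j(ds\mid\theta_i),\qquad i=0,1.$$

A *pool* is a tuple $e=(\omega_0,\omega_1,p,t)$, with $\omega_i=(\theta_i,z_i)$ and $t\in(0,1)$, such that both aggregates are well defined and $D_i(p,t)=z_i$ for $i=0,1$. Let $E_\eta$ be the Borel set of pools with $t\le\eta$ and $|\theta_1-\theta_0|\le\eta$. We write $t_0=1-t$ and $t_1=t$, and regard $\omega_i$, $p$, and $t_i$ as functions of $e$.

For a finite measure $m$ on a set $E$ of pools, define its *load* by
$$\Lambda m=(\omega_0)_\#(t_0m)+(\omega_1)_\#(t_1m),$$
where $\#$ denotes the image measure. Note that $\Lambda m(\Omega)=m(E)$. We call $m$ a *plan* if $\Lambda m=\mathbb P$.

A plan may assign a state to many pools and may use a price many times. It is *pure* if there are Borel maps that, for $m$-almost every $e$ and both $i$, recover $(e,i)$ from $\omega_i(e)$ and recover $e$ from $p(e)$.

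**Proposition 1.** *A pure plan on $E_\eta$ generates an $\eta$-revealing equilibrium in which each state receives the price of its pool.*

### 4.2 Exact Purification

We call a finite measure $m$ on $E$ *diffuse* if
$$m\{\omega_{1-i}=\varphi(\omega_i)\}=m\{p=\psi(\omega_i)\}=0$$
for $i=0,1$ and all Borel maps $\varphi:\Omega\to\Omega$ and $\psi:\Omega\to\mathbb R^K$. Equivalently, given either state, the other state and the price each have an atomless conditional distribution. The equivalence follows from Fubini's theorem and measurable selection of atoms. Diffuseness is preserved under absolute continuity and under countable sums of finite total mass.

**Assumption 3.** For every $\kappa>0$, there is a diffuse measure $m$ on $E$ such that
$$(\omega_0)_\#m\le\mathbb P,\qquad m(E)\ge1-\kappa,\qquad(\omega_1)_\#(tm)\le\kappa\,\mathbb P.$$

Assumption 3 says that most states can be placed in pools that use very little of any other state. Such pools can absorb the errors created by rounding.

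**Theorem 3.** *If a Borel set $E$ of pools satisfies Assumption 3, then there is a pure plan on $E$.*

### 4.3 Families of Pools

We verify Assumption 3 by perturbing the economy in which public beliefs put probability one on $\theta_0$. Let $\Gamma$ be a symmetric probability measure on $\Theta^2$ with marginals $\nu$ and atomless conditional distributions $\Gamma_\theta$. Let $\Pi\subseteq\Theta^2$ be Borel and let $Y\subseteq\mathbb R^K$ be open. Consider Borel functions $p,t,Z_0,Z_1$ of
$$(\theta_0,\theta_1,y,\varepsilon)\in\Pi\times Y\times[0,1).$$

We call $(\theta_0,z,\theta_1)$ *regular* if $(\theta_0,\theta_1)\in\Pi$ and there is $y$ such that $Z_0(y,0)=z$ and, for both $i$, the matrix $\partial_yZ_i(y,0)$ is invertible and $g(Z_i(y,0))>0$.

**Assumption 4.** The first three conditions below hold for each pair in $\Pi$, and the fourth also holds:

1. $p$, $t$, $Z_i$, and $\partial_yZ_i$ are continuous in $(y,\varepsilon)$, and on each compact subset of $Y\times[0,1)$ the function $t$ is bounded by a multiple of $\varepsilon$;
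2. for $\varepsilon>0$, the tuple $((\theta_0,Z_0),(\theta_1,Z_1),p,t)$ is a pool;
3. for each $i$, the values of $p$ and $Z_i$ determine $\varepsilon>0$;
4. for $\nu$-almost every $\theta_0$ and almost every supply $z$, every neighborhood of $\theta_0$ contains a set of positive $\Gamma_{\theta_0}$-measure of points $\theta_1$ for which $(\theta_0,z,\theta_1)$ is regular.

**Proposition 2.** *Under Assumption 4, the set $E_\eta$ satisfies Assumption 3 for every $\eta>0$.*

It therefore suffices to construct one family satisfying Assumption 4 in each market. In Hellwig's market, we fix the price and adjust the public belief to clear the market. With residual risk, we fix the public belief and adjust the price.

## 5 The Limits of the Existence Results

We now show that atomlessness cannot be dropped from Theorem 1 and that its conclusion cannot be strengthened to give a regular equilibrium. Consider one type of mass one with $u(c)=-e^{-c}$. Let $v=\theta$, let signals be $\mathcal N(\theta,1)$, and let the supply be an equal mixture of $\mathcal N(-6,1)$ and $\mathcal N(6,1)$.

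**Proposition 3.** *In this economy:*

1. *if $\nu$ is uniform on $\{0,1\}$, there is no equilibrium;*
2. *if $\nu=\mathcal N(0,1)$, equilibria exist, but none has a locally Lipschitz price function, and none has $x(s,\cdot)$ nonincreasing for every $s$.*

The proof uses the reduction of CARA market clearing to a linear statistic, as in Breon-Drish (2015). In his analysis, log-concavity of the supply density makes the price monotone in this statistic. Our supply is bimodal.

## Conclusions

This paper establishes existence of noisy rational expectations equilibrium with dispersed information for general preferences. The proof solves the market for two states at a time and purifies a measure over these solutions. It also shows that nearly revealing equilibria are present in every economy we consider. Conclusions about the informativeness of prices in these models therefore depend on an equilibrium selection.

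Several questions remain. We do not know whether the price function can always be chosen continuous when markets clear almost surely, or which conditions on non-CARA preferences give a monotone equilibrium. Definition 1 also does not require the equilibrium price to be the only price that clears the demand schedules, and we do not establish this stronger property.

## Appendix A: Proof of the Purification Theorem

The first lemma completes a partial plan that leaves some slack at every state.

**Lemma 1.** *Suppose Assumption 3 holds, $m_0$ is diffuse, and $\Lambda m_0\le(1-c)\mathbb P$ for some $c\in(0,1]$. Then there is a diffuse $m_1$ such that $m_0+m_1$ is a plan.*

**Proof.** Write $\mathbb P-\Lambda m_0=h\mathbb P$, where $c\le h\le1$. Take $m$ from Assumption 3 with $\kappa=c/4$, and set $m'=\frac12h(\omega_0)m$. Then
$$\Lambda m'\le\tfrac12h\mathbb P+\tfrac12\kappa\mathbb P\le\tfrac58h\mathbb P$$
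and
$$m'(E)\ge\tfrac12\Big(\int h\,d\mathbb P-\kappa\Big)\ge\tfrac38\int h\,d\mathbb P.$$
After adding $m'$, the uncovered measure has density at least $3c/8$ and mass at most $5/8$ of its previous mass. We can therefore repeat the step indefinitely. The uncovered mass tends to zero, so the sum of the added measures is the required $m_1$. ∎

The next lemma rounds a diffuse plan so that the state and the price each identify a cell of a given partition.

**Lemma 2.** *Let $m$ be a diffuse plan, let $Q_1,\ldots,Q_N$ be a Borel partition of $E$, and let $\zeta>0$. There are a diffuse measure $m'$ and Borel maps*
$$\chi:\Omega\to\{1,\ldots,N\}\times\{0,1\},\qquad\chi':\mathbb R^K\to\{1,\ldots,N\}$$
*such that $\Lambda m'\le\mathbb P$, $\sum_k|m'(Q_k)-m(Q_k)|\le\zeta$, and, for $m'$-almost every $e\in Q_k$,*
$$\chi(\omega_0)=(k,0),\qquad\chi(\omega_1)=(k,1),\qquad\chi'(p)=k.\tag{2}$$

**Proof.** We color states and prices at random, keep the pools that satisfy Equation (2), and reweight them.

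*Step 1: The random coloring.* Let $h_{ki}$ be the density of $(\omega_i)_\#(t_i1_{Q_k}m)$ with respect to $\mathbb P$. Since $m$ is a plan, $\sum_{k,i}h_{ki}=1$. Disintegrate
$$t_i1_{Q_k}m=\int m_{ki}^\omega\,h_{ki}(\omega)\,\mathbb P(d\omega),$$
where $m_{ki}^\omega$ is a probability measure concentrated on $\{\omega_i=\omega\}$. By diffuseness, $\omega_{1-i}$ and $p$ have atomless distributions under $m_{ki}^\omega$ for $h_{ki}\mathbb P$-almost every $\omega$.

Let $\mathcal A_n$ and $\mathcal B_n$ be refining sequences of finite partitions that generate the Borel sets of $\Omega$ and $\mathbb R^K$. Set $h_{ki}^n=\mathbb E_{\mathbb P}[h_{ki}\mid\mathcal A_n]$, using any probability vector on null cells. By martingale convergence, $h^n_{ki}\to h_{ki}$ almost surely and in $L^1(\mathbb P)$.

Color all cells independently. A cell of $\mathcal A_n$ receives color $(k,i)$ with probability $h_{ki}^n$, and a cell of $\mathcal B_n$ receives a uniform color in $\{1,\ldots,N\}$. This defines $\chi$ and $\chi'$. Below, $\mathbf E$ and $\mathbf{Var}$ refer to this coloring.

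For $\beta>0$, let $G_n$ consist of the pools $e\in Q_k$, over all $k$, whose two states lie in different cells of $\mathcal A_n$ and which satisfy $t_i\ge\beta$ and $h^n_{ki}(\omega_i)\ge\beta$ for both $i$. For $m$-almost every $e\in Q_k$, we have $\omega_0\ne\omega_1$, $h_{ki}(\omega_i)>0$, and $h^n_{ki}(\omega_i)\to h_{ki}(\omega_i)$. The last statement uses $(\omega_i)_\#m\ll\mathbb P$. Hence we can fix $\beta$ such that
$$\limsup_n m(E\setminus G_n)<\zeta/2.$$
For $e\in Q_k\cap G_n$, define
$$W_n(e)=\frac{N\,1\{\text{Equation (2) holds at }e\}}{h^n_{k0}(\omega_0)\,h^n_{k1}(\omega_1)}.$$
Set $W_n=0$ outside $G_n$, and let $m_n=W_nm$. Then $\mathbf EW_n=1_{G_n}$ and $W_n\le N/\beta^2$.

*Step 2: The masses of the cells are preserved.* The weights of two pools are independent unless the pools share a state cell or a price cell. Since $\omega_0$, $\omega_1$, and $p$ are atomless under $m$, the $m\otimes m$ measure of such pairs tends to zero. Therefore $\mathbf{Var}\,m_n(Q_k)\to0$, and
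$$\limsup_n\mathbf E\sum_k|m_n(Q_k)-m(Q_k)|<\zeta/2.\tag{3}$$

*Step 3: The excess load vanishes.* Let $\ell_n$ be the density of $\Lambda m_n$ with respect to $\mathbb P$. On the event $\chi(\omega)=(k,i)$, the disintegration gives
$$\ell_n(\omega)=\frac{h_{ki}(\omega)}{h^n_{ki}(\omega)}X^n_{ki}(\omega),$$
where
$$X^n_{ki}(\omega)=\int_{G_n}\frac{N\,1\{\chi(\omega_{1-i})=(k,1-i),\ \chi'(p)=k\}}{h^n_{k,1-i}(\omega_{1-i})}\,dm_{ki}^\omega.$$
On $G_n$, the state $\omega_{1-i}$ lies outside the cell of $\omega$. Thus $X^n_{ki}(\omega)$ is independent of $\chi(\omega)$. It has mean at most one and is bounded by $N/\beta$.

Its variance is at most $(N/\beta)^2$ times the probability that two independent draws from $m_{ki}^\omega$ have $\omega_{1-i}$ in the same cell or $p$ in the same cell. This probability tends to zero for $h_{ki}\mathbb P$-almost every $\omega$. Moreover,
$$\mathbf E(\ell_n-1)^+\le\sum_{k,i}\mathbf E\big(h_{ki}X^n_{ki}-h^n_{ki}\big)^+\le\sum_{k,i}\Big(h_{ki}\sqrt{\mathbf{Var}\,X^n_{ki}}+|h_{ki}-h^n_{ki}|\Big).$$
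Dominated convergence now gives
$$\mathbf E\int(\ell_n-1)^+\,d\mathbb P\longrightarrow0.\tag{4}$$

*Step 4: Removing the excess.* Set
$$m'=\frac{m_n}{\max\{1,\ell_n(\omega_0),\ell_n(\omega_1)\}}.$$
Then $\Lambda m'\le\mathbb P$, and $m'$ is diffuse because $m'\ll m$. Since $t_i\ge\beta$ on $G_n$, the mass removed is at most
$$\sum_i\int\Big(1-\frac1{\max\{1,\ell_n(\omega_i)\}}\Big)dm_n\le\frac1\beta\int(\ell_n-1)^+\,d\mathbb P.$$
By Equations (3) and (4), some coloring at a sufficiently large $n$ has all the required properties. ∎

**Proof of Theorem 3.** We show that pure plans are residual in the closure of the diffuse plans.

*Step 1: A complete space of plans.* Fix a Borel injection $\iota:E\to[0,1]$. A standard Borel space has a Polish topology, with the same Borel sets, that makes finitely many given real Borel functions continuous. The probability measures on a Polish space form a Polish space under weak convergence. See Kechris (1995), Theorems 13.1, 13.11, and 17.23. Choose such a topology on $E$ for which $\omega_0,\omega_1,p,t$, and $\iota$ are continuous.

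A probability measure $m$ is a plan exactly when
$$\int\big[t_0\varphi(\omega_0)+t_1\varphi(\omega_1)\big]dm=\int\varphi\,d\mathbb P$$
for all bounded continuous $\varphi$. Hence the plans form a closed set. Let $\mathcal R$ be the closure of the set of diffuse plans. It is completely metrizable, and it is nonempty by Lemma 1 with $m_0=0$.

*Step 2: A measure of impurity.* Define
$$\Phi(m)=\inf_{\psi,\psi'}\int\Big[\sum_{i=0}^1t_i\big(\iota+2i-\psi(\omega_i)\big)^2+\big(\iota-\psi'(p)\big)^2\Big]dm,$$
where $\psi$ and $\psi'$ range over bounded continuous functions. As an infimum of continuous functions of $m$, $\Phi$ is upper semicontinuous. Bounded continuous functions are dense in the relevant $L^2$ spaces. The infimum is therefore unchanged if we allow bounded Borel functions, and it is then attained by conditional expectations.

If $\Phi(m)=0$, there are Borel functions with $\psi(\omega_i)=\iota+2i$ and $\psi'(p)=\iota$ almost everywhere. Since $(e,i)\mapsto\iota(e)+2i$ is a Borel injection, and thus has a Borel inverse, the plan $m$ is pure.

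*Step 3: Plans with small impurity are dense.* Fix a diffuse plan $m$, finitely many bounded continuous test functions on $E$, and $\zeta\in(0,1)$. Choose a finite Borel partition $\{Q_k\}$ into nonempty cells on which $\iota$ and the test functions vary by at most $\zeta$. Take $m'$ from Lemma 2. By Lemma 1, there is a diffuse plan
$$m''=(1-\zeta)m'+m_1.$$
We have $m_1(E)\le2\zeta$, so $\sum_k|m''(Q_k)-m(Q_k)|\le4\zeta$. The integrals of a test function $\varphi$ under $m''$ and $m$ thus differ by at most $2\zeta+4\zeta\|\varphi\|_\infty$.

Choose a value $\iota_k$ of $\iota$ on $Q_k$. Set $\psi=\iota_k+2i$ where $\chi=(k,i)$, and set $\psi'=\iota_k$ where $\chi'=k$. The integrand defining $\Phi$ is at most $10$ everywhere. By Equation (2), it is at most $2\zeta^2$ for $m'$-almost every pool. Hence $\Phi(m'')\le2\zeta^2+20\zeta$.

Letting $\zeta\downarrow0$ shows that each relatively open set $\{m\in\mathcal R:\Phi(m)<1/n\}$ is dense in $\mathcal R$. By Baire's theorem, these sets have a common element. That element is a pure plan. ∎

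## Appendix B: Proofs for Pools and Families of Pools

**Proof of Proposition 1.** Let $m$ be a pure plan. Let $(e(\omega),i(\omega))$ be the pool and index recovered from $\omega$, and set $P(\omega)=p(e(\omega))$. Because $\Lambda m=\mathbb P$, the pair $(e(\omega),i(\omega))$ has distribution $t_i(e)m(de)$. Also, $\omega=\omega_{i(\omega)}(e(\omega))$ almost surely.

The price determines the pool. Conditional on the price, the state therefore equals $\omega_i$ with probability $t_i$. By Bayes' rule, a trader with signal $s$ has the payoff belief $(1-r)F_{\theta_0}+rF_{\theta_1}$, where $r=r_j(s,t)$.

Set $x_j(s,p)=d_j(p,r_j(s,t))$, evaluated at the pool recovered from $p$, and set it to zero where this expression is undefined. Optimality holds by the definition of $d_j$, and market clearing holds by the definition of a pool. The equilibrium is $\eta$-revealing because $m$ is concentrated on $E_\eta$. ∎

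**Proof of Proposition 2.** Fix $\eta,\kappa>0$.

*Step 1: Uniformly regular triples.* Let $B_1,B_2,\ldots$ list the closed balls in $Y$ with rational centers and positive rational radii, each infinitely often. Let $T_n$ consist of the triples $(\theta_0,z,\theta_1)$ such that $(\theta_0,\theta_1)\in\Pi$, $|\theta_1-\theta_0|\le\eta$, and, for every $\varepsilon\in[0,1/(2n)]$:

- both maps $Z_i(\cdot,\varepsilon)$ are injective on $B_n$, and they and their inverses are $n$-Lipschitz;
- $1/n\le g(Z_i)\le n$ and $t\le n\varepsilon$ on $B_n$;
- $z\in Z_0(B_n,\varepsilon)$.

By continuity, these conditions can be checked using countably many values of $y$ and $\varepsilon$. Hence $T_n$ is Borel.

Every regular triple with $|\theta_1-\theta_0|\le\eta$ belongs to some $T_n$. Indeed, near $(y,0)$ the derivatives $\partial_yZ_i$ stay close to fixed invertible matrices. The inverse function theorem then gives the first and third conditions on a small ball, uniformly for small $\varepsilon$. Continuity of $g$ and Assumption 4(1) give the second.

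Let $T=T_1\cup\cdots\cup T_N$ and
$$\gamma(\theta_0,z)=\Gamma_{\theta_0}\{\theta_1:(\theta_0,z,\theta_1)\in T\}.$$
By Assumption 4(4), we can fix $N$ such that $\mathbb P(\gamma\ge1/N)\ge1-\kappa$.

*Step 2: The measure.* Choose $\bar\varepsilon\in(0,1/(2N))$ with $N\bar\varepsilon\le\eta$ and $N^{2K+5}\bar\varepsilon\le\kappa$. Let $U$ be the uniform distribution on $(0,\bar\varepsilon)$. Consider the measure
$$\frac{1\{\gamma\ge1/N\}\,1_T}{\gamma}\ \Gamma(d\theta_0,d\theta_1)\,g(z)\,dz\,U(d\varepsilon).\tag{5}$$
For each point, take the least $n$ whose set $T_n$ contains the triple, and take the unique $y\in B_n$ with $Z_0(y,\varepsilon)=z$. This choice is Borel because its graph is Borel. Assumption 4(2) gives a pool, which lies in $E_\eta$ because $t\le N\bar\varepsilon$.

Let $m$ be the image of the measure in Equation (5) under this map. Then $(\omega_0)_\#m$ is the restriction of $\mathbb P$ to $\{\gamma\ge1/N\}$. This proves the first two inequalities in Assumption 3.

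*Step 3: The load on the second state.* Fix $(\theta_0,\theta_1,\varepsilon)$ and $n$. The map $z_0\mapsto z_1$ has an $n^2$-Lipschitz inverse, and $g(z_0)\le n^2g(z_1)$. It therefore carries $g(z_0)dz_0$, restricted to its domain, to a measure bounded by $n^{2K+2}g(z_1)dz_1$.

Summing over $n\le N$ and using $1/\gamma\le N$, the distribution of $(\theta_0,\theta_1,z_1,\varepsilon)$ is bounded by
$$N^{2K+4}\,\Gamma\otimes g(z_1)dz_1\otimes U.$$
Since $t\le N\bar\varepsilon$ and the second marginal of $\Gamma$ is $\nu$, we obtain $(\omega_1)_\#(tm)\le\kappa\mathbb P$.

*Step 4: Diffuseness.* For each $i$, the distribution of $(\theta_0,\theta_1,z_i,\varepsilon)$ is absolutely continuous with respect to $\Gamma\otimes dz_i\otimes d\varepsilon$. On $\{\omega_{1-i}=\varphi(\omega_i)\}$, the fundamental $\theta_{1-i}$ is a given function of $(\theta_i,z_i)$. This event is null because $\Gamma_{\theta_i}$ is atomless.

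On $\{p=\psi(\omega_i)\}$, some $y$ satisfies
$$Z_i(y,\varepsilon)=z_i,\qquad p(y,\varepsilon)=\psi(\theta_i,z_i).$$
The set of $(\theta_0,\theta_1,z_i,\varepsilon)$ admitting such a $y$ is Borel, by continuity in $y$ and $\sigma$-compactness of $Y$. By Assumption 4(3), it contains at most one $\varepsilon$ for each $(\theta_0,\theta_1,z_i)$. It is therefore null. ∎

## Appendix C: Proof for Hellwig's Market

**Proof of Theorem 1.** We verify Assumption 4 with $\Gamma=\nu\otimes\nu$, $\Pi=\{\theta_0<\theta_1\}$, and $Y=\mathbb R$.

*Step 1: Individual demand.* Write $\delta=\theta_1-\theta_0$ and set
$$p=\theta_0+\varepsilon\delta,\qquad t=\frac{\varepsilon e^y}{1-\varepsilon+\varepsilon e^y}.$$
Let $L_j$ be the density of $\sigma_j(\cdot\mid\theta_1)$ with respect to $\sigma_j(\cdot\mid\theta_0)$. Applying Assumption 1(3) to both orderings of the pair shows that $L_j>0$ almost surely. It also shows that $e^{a|\log L_j|}$ is integrable under both signal distributions for every $a>0$.

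A trader who holds $x=h/\delta$ has terminal wealth $c_0=w_j-\varepsilon h$ if $\theta=\theta_0$ and $c_1=w_j+(1-\varepsilon)h$ if $\theta=\theta_1$. For $\varepsilon>0$, her first-order condition is
$$r(1-\varepsilon)u_j'(c_1)=(1-r)\varepsilon u_j'(c_0).$$
Equation (1) gives $r/(1-r)=L_je^y\varepsilon/(1-\varepsilon)$. Let $\phi_j=-\log u_j'$, which is an increasing $C^1$ diffeomorphism from $I_j$ onto $\mathbb R$. The first-order condition becomes
$$\phi_j(w_j+(1-\varepsilon)h)-\phi_j(w_j-\varepsilon h)=y+\log L_j.\tag{6}$$

For every $\varepsilon\in[0,1)$, the left-hand side increases from $-\infty$ to $\infty$ over the feasible interval of $h$, with a positive derivative. Let $H_j(\cdot,\varepsilon)$ be its inverse. By the implicit function theorem, $H_j(\ell,\varepsilon)$ is continuously differentiable. By strict concavity, the unique optimal position for $\varepsilon>0$ is $H_j(y+\log L_j,\varepsilon)/\delta$.

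Assumption 1(2) gives
$$0<\partial_\ell H_j=\frac1{(1-\varepsilon)\phi_j'(c_1)+\varepsilon\phi_j'(c_0)}\le C(1+|w_j|+|H_j|).$$
Since $H_j(0,\varepsilon)=0$, Gronwall's inequality yields a constant $C'$, independent of $\varepsilon$, such that
$$|H_j(\ell,\varepsilon)|+\partial_\ell H_j(\ell,\varepsilon)\le C'e^{C|\ell|}.\tag{7}$$

*Step 2: The family of pools.* Define
$$Z_i(y,\varepsilon)=\frac1\delta\sum_j\alpha_j\int H_j(y+\log L_j(s),\varepsilon)\,\sigma_j(ds\mid\theta_i).$$
By Equation (7) and dominated convergence, $Z_i$ and $\partial_yZ_i$ are finite and continuous, and $\partial_yZ_i>0$. Also, $t\le\varepsilon\max\{1,e^y\}$. For $\varepsilon>0$, we have $Z_i=D_i(p,t)$, and $p$ alone determines $\varepsilon$. Thus the first three conditions of Assumption 4 hold.

*Step 3: Regularity.* At $\varepsilon=0$, Equation (6) gives
$$H_j(\ell,0)=\phi_j^{-1}(\phi_j(w_j)+\ell)-w_j.$$
By monotone convergence, $\delta Z_0(\cdot,0)$ maps $\mathbb R$ onto $(-\bar w,\infty)$, where $\bar w=\sum_j\alpha_j(w_j-\inf I_j)\in(0,\infty]$. Hence $Z_0(y,0)=z$ has a solution whenever $\delta|z|<\bar w$.

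Because $H_j$ is increasing in its first argument and $L_j$ has mean one,
$$\delta(Z_1-Z_0)=\sum_j\alpha_j\int(L_j-1)\big[H_j(y+\log L_j,\varepsilon)-H_j(y,\varepsilon)\big]\,\sigma_j(ds\mid\theta_0)\ge0.$$
If $g(z)>0$, Assumption 1(1) therefore implies $g(Z_1(y,0))>0$. So $(\theta_0,z,\theta_1)$ is regular for every $\theta_1>\theta_0$ sufficiently close to $\theta_0$.

Only countably many points of the support of $\nu$ are isolated from the right. Since $\nu$ is atomless, almost every $\theta_0$ satisfies $\nu((\theta_0,\theta_0+a))>0$ for all $a>0$. This proves Assumption 4(4).

Proposition 2, Theorem 3, and Proposition 1 now give an $\eta$-revealing equilibrium. Every pool has $\theta_0<p<\theta_1\le\theta_0+\eta$, so $0<|P-v|\le\eta$ almost surely. ∎

## Appendix D: Proof for Markets with Residual Risk

**Proof of Theorem 2.** Let $Y$ be the interior of the convex hull of $V$. Every probability measure with support $V$ has its mean in $Y$.

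*Step 1: Demand is smooth in the price.* Fix $p\in Y$ and a belief $G_r=(1-r)F_{\theta_0}+rF_{\theta_1}$. Expected utility is strictly concave in $x$, and every nonzero portfolio loses money with positive probability.

If $I_j=\mathbb R$, the limits $u_j'(-\infty)=\infty$ and $u_j'(\infty)=0$ imply that expected utility tends to $-\infty$ as $|x|\to\infty$. If $I_j=(0,\infty)$, the feasible set is a bounded open polytope, and $u_j'(0+)=\infty$ makes the optimum interior. In both cases, $d_j(p,r)$ is the unique solution of
$$\int(v-p)\,u_j'(w_j+x\cdot(v-p))\,G_r(dv)=0.\tag{8}$$
The derivative of the left-hand side in $x$ is negative definite. By the implicit function theorem, $d_j$ and $\partial_pd_j$ are jointly continuous in $(p,r,\theta_0,\theta_1)$.

*Step 2: The full-information market clears.* Let $\bar D_\theta(p)$ be aggregate demand when all traders believe $F_\theta$, and let $\bar v$ be the mean of $F_\theta$. Suppose $p_n\in Y$ converges to $\bar p\in\partial Y$, and let $x_n$ be the demand of a fixed type $j$.

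We claim that $|x_n|\to\infty$. Otherwise, a subsequence converges, and terminal wealth $c_n(v)$ is bounded along it. Multiplying Equation (8) by $x_n$ gives
$$\int(c_n-w_j)u_j'(c_n)\,dF_\theta=0.$$
The positive part of the integrand is bounded. If $I_j=(0,\infty)$, finiteness of $V$ therefore keeps $c_n$ bounded away from zero. In either case we may pass to the limit in Equation (8). This expresses $\bar p$ as the mean of a probability measure with support $V$, which contradicts $\bar p\notin Y$.

Every limit point $b$ of $x_n/|x_n|$ satisfies $b\cdot(v-\bar p)\ge0$ on $V$. If it did not, then along a subsequence $x_n$ would eventually be infeasible or worse than the zero portfolio. Since $\bar v\in Y$, it follows that $b\cdot(\bar v-\bar p)>0$. Hence
$$\bar D_\theta(p)\cdot(\bar v-p)\longrightarrow\infty\qquad\text{as }p\to\partial Y.$$

For a given $z$, we thus have $(\bar D_\theta(p)-z)\cdot(\bar v-p)>0$ on the boundary of $\bar v+\lambda(Y-\bar v)$ when $\lambda<1$ is close to one. The straight-line homotopy from $\bar D_\theta(p)-z$ to $\bar v-p$ has no zero on this boundary. By Brouwer degree, $\bar D_\theta(p)=z$ has a solution.

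*Step 3: Demand responds to beliefs.* Suppose $F_{\theta_0}\ne F_{\theta_1}$ and fix $p\in Y$. We show that there is a vector $b$, common to all types, for which $b\cdot d_j(p,r)$ is strictly increasing in $r$. Let $r<\tilde r$ and $R=dG_{\tilde r}/dG_r$. The function $R$ is a strictly increasing transformation of $f(\cdot\mid\theta_1)/f(\cdot\mid\theta_0)$.

Under Condition 2(a), suppose this ratio is increasing; the other case is symmetric. Choose $R_0$ such that $(v-p)(R(v)-R_0)\ge0$ on $V$. This inequality is strict with positive probability. At $x=d_j(p,r)$, Equation (8) gives
$$\int(v-p)u_j'\,dG_{\tilde r}=\int(v-p)(R-R_0)u_j'\,dG_r>0.$$
Thus $d_j(p,\tilde r)>d_j(p,r)$, and we take $b=1$.

Under Condition 2(b), write $p=\sum_{v\in V}\pi(v)v$, where the weights $\pi(v)$ are positive and sum to one. Choosing a portfolio is equivalent to choosing terminal wealth $c(v)$ subject to $\sum_v\pi(v)c(v)=w_j$. At the optimum, $u_j'(c(v))G_r(\{v\})/\pi(v)$ is constant in $v$.

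Let $v^*$ maximize the likelihood ratio. Suppose $c(v^*)$ does not increase when $r$ is replaced by $\tilde r$. Since $R(v)\le R(v^*)$, strictly for some $v$, the optimality condition implies that every $c(v)$ weakly decreases and one strictly decreases. This violates the budget equality. Hence $c(v^*)$ strictly increases, and we take $b=v^*-p$.

*Step 4: The family of pools.* Let $\Gamma$ be the distribution of two fundamentals drawn independently conditional on a common value of $\tau$. Let
$$\Pi=\{(\theta_0,\theta_1):\tau(\theta_0)=\tau(\theta_1),\ F_{\theta_0}\ne F_{\theta_1}\}.$$
By Assumption 2(3), $\Gamma_\theta$ is almost surely atomless and $\Gamma(\Pi)=1$. Also, almost every $\theta$ belongs to the support of $\Gamma_\theta$.

Set $p=y$, $t=\varepsilon$, and $Z_i=D_i(y,\varepsilon)$, where $r_j(s,0)=1\{\rho_j(s)=1\}$. For each $s$, the function $r_j(s,\cdot)$ is continuous on $[0,1)$. Step 1 and bounded convergence give the first two conditions of Assumption 4.

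The function $r_j(s,\cdot)$ is nondecreasing, and it is strictly increasing when $0<\rho_j(s)<1$. For type $j^*$, this event has positive probability under both fundamentals. By Step 3, $b\cdot D_i(p,t)$ is strictly increasing in $t$ for each $i$. This proves Assumption 4(3).

Finally, fix $\theta_0$. By Step 2 and Sard's theorem, for almost every supply $z$ we have $g(z)>0$, and there is a price at which $\bar D_{\theta_0}$ equals $z$ and has an invertible derivative. As $\theta_1\to\theta_0$, Step 1 shows that $d_j(\cdot,r)$ converges to the full-information demand locally in $C^1$, uniformly in $r$. Therefore both $Z_0(\cdot,0)$ and $Z_1(\cdot,0)$ converge to $\bar D_{\theta_0}$ locally in $C^1$.

The inverse function theorem and continuity of $g$ show that $(\theta_0,z,\theta_1)$ is regular whenever $(\theta_0,\theta_1)\in\Pi$ and $\theta_1$ is sufficiently close to $\theta_0$. This proves Assumption 4(4). Proposition 2, Theorem 3, and Proposition 1 complete the proof. ∎

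## Appendix E: Proof of the Nonexistence Result

**Proof of Proposition 3.** Consider any equilibrium. Let $\mu_p$ be the conditional distribution of $\theta$ given $P=p$, and set $\xi=\theta-z$.

*Step 1: The price reveals $\xi$.* If $\mu_p$ is a point mass, an optimal portfolio exists only when $p=\theta$. On the event $P=\theta$, market clearing makes $z$ a given function of $\theta$, so this event is null. Thus $\mu_p$ is almost surely nondegenerate.

The posterior given $(s,p)$ is proportional to $e^{s\theta-\theta^2/2}\mu_p(d\theta)$. The first-order condition says that $p$ is the mean of the probability measure proportional to
$$e^{(s-x)\theta-\theta^2/2}\mu_p(d\theta).$$
This mean is strictly increasing in $s-x$. Hence there is a Borel function $k$ such that, for almost every price, $x(s,p)=s-k(p)$ for Lebesgue-almost every $s$. Market clearing gives
$$\xi=k(P)\qquad\text{almost surely}.\tag{9}$$

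*Step 2: The price is not a function of $\xi$.* Suppose it is. By Equation (9), $P$ and $\xi$ then carry the same information. Therefore $P=P^*(\xi)$ almost surely, where
$$P^*(\xi)=\frac{\int\theta\,e^{\xi\theta-\theta^2/2}g(\theta-\xi)\,\nu(d\theta)}{\int e^{\xi\theta-\theta^2/2}g(\theta-\xi)\,\nu(d\theta)}.$$
Here $g(z)$ is proportional to $e^{-z^2/2}\cosh6z$. For the binary prior,
$$\log\frac{P^*(\xi)}{1-P^*(\xi)}=2\xi-1+\log\cosh(6-6\xi)-\log\cosh6\xi.$$
Its derivative equals $2-12\tanh3<0$ at $\xi=1/2$ and tends to $2$ as $|\xi|\to\infty$. For the normal prior, completing the square gives
$$P^*(\xi)=\tfrac23\xi-2\tanh2\xi.$$

In both cases $P^*$ is real analytic and not monotone. It therefore maps two disjoint intervals diffeomorphically onto one interval. Since $\xi$ has a positive density, this contradicts $k(P^*(\xi))=\xi$ almost everywhere.

*Step 3: The binary prior.* For almost every $p$, Step 1 shows that both states $(0,-k(p))$ and $(1,1-k(p))$ have positive probability conditional on $P=p$. Both states therefore have price $p$. It follows that $P=P(0,-\xi)$ almost surely, which contradicts Step 2. This proves part 1.

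*Step 4: The normal prior.* Equilibria exist by Theorem 1. Suppose first that $P$ is locally Lipschitz. For almost every $\xi$, Equation (9) gives $k(P(\theta,\theta-\xi))=\xi$ for Lebesgue-almost every $\theta$. Locally Lipschitz functions on $\mathbb R$ map null sets to null sets. Hence $k=\xi$ almost everywhere on the interval
$$\{P(\theta,\theta-\xi):\theta\in\mathbb R\}.$$
For distinct such values of $\xi$, these intervals have disjoint interiors. All but countably many are therefore single points. Thus $P$ is almost surely a function of $\xi$, which contradicts Step 2.

Suppose instead that $x(s,\cdot)$ is nonincreasing for every $s$. Then $k$ is nondecreasing on a set of prices of probability one. Within this set, all but countably many level sets of $k$ contain at most one price. Since $\xi$ is atomless, Equation (9) again makes $P$ almost surely a function of $\xi$. This contradiction proves part 2. ∎
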